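\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\kb}{{\bar k}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Chow--Heegner points and class groups]{On Chow--Heegner points and the class groups of quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R29; Secondary 11G30, 14H40}

\begin{abstract}
We exhibit totally real fields $k$ of degree six such that, for every odd integer $n$, infinitely many CM quadratic extensions of $k$ have a minus class group containing $(\Z/n)^4$. This is twice the rank given by Yamamoto's construction of 1970. The ideal classes come from torsion line bundles on double covers of an elliptic curve, which we construct by pulling back vanishing Chow--Heegner points along isogenies. Over $\Q(\zeta_{12})$ these line bundles form a group $(\Z/n)^8$.
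\end{abstract}

\maketitle

\section*{Introduction}

The construction of quadratic extensions with large class groups has a long history. For a quadratic extension $F/k$ of number fields, write $\Cl(F)^-$ for the group of ideal classes of odd order that are inverted by the non-trivial automorphism of $F/k$. If $k$ and an odd integer $n>1$ are fixed, then one expects $\Cl(F)^-$ to contain $(\Z/n)^r$ with $r$ arbitrarily large as $F$ varies (cf.\ \cite[Conj.\ 1.2]{BG}). However, very little is known in this direction. For imaginary quadratic fields and all $n$, Nagell \cite{Na} obtained $r=1$ and Yamamoto \cite{Ya} obtained $r=2$, and the latter result passes to any $k$ by base change.

The larger values of $r$ that we have found in the literature all require $n$ to be adapted to $k$. Over $\Q$ one has $r=3$ for $n=5$, by Mestre \cite{Me}, and $r=5$ for $n=3$, by Levin, Yan and Wiljanen \cite{LYW}, who improved on Craig \cite{Cr}. Over $\Q(\zeta_p)$ one has $r=3$ for $n=p$, by Bilu and Gillibert \cite[Th.\ 1.7]{BG}. In fact any $r$ can be reached if $k$ is allowed to grow with $n$, since one can then adjoin the $n$-torsion of a hyperelliptic Jacobian and apply \cite[Th.\ 1.4]{BG}. This leaves the question of whether there is a single field $k$ over which Yamamoto's bound can be exceeded for all odd $n$.

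In this article we show that there is, and that one can reach $r=4$. To be specific, let $k$ be a totally real field that contains $\sqrt3$ and a root of $x^3-4x^2+1$. Our main result (Theorem \ref{cm}) implies that, for every odd $n$, there are infinitely many CM quadratic extensions $F/k$ with
\[ (\Z/n)^4\subseteq \Cl(F)^-.\]
We obtain the same inclusion for infinitely many quadratic extensions of $\Q(\zeta_{24})$ (Theorem \ref{cyclo}). We do not prove that $r$ is unbounded, and our results do not apply to $k=\Q$.

Most of the work lies in constructing torsion in Picard groups. Two morphisms $P$ and $R$ from a curve to an elliptic curve determine a line bundle $\langle P,R\rangle$, which is up to sign the pull-back of the Poincar\'e bundle and is additive in each variable. If it is trivial, then on a cover where $R$ can be written as $mQ$ the bundle $\langle P,Q\rangle$ is killed by $m$. If in addition $R$ factors through a double cover of an elliptic curve, then the new curve is a double cover of the same elliptic curve, and so it still supplies points of degree two.

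Several of the ingredients are well known. Bundles of the form $\langle P,R\rangle$ underlie the Chow--Heegner points of Darmon, Rotger and Sols \cite{DRS}. Their vanishing is the basis of the quadratic Chabauty method of Balakrishnan and Dogra \cite{BD} and of Edixhoven and Lido \cite{EL}, and automorphisms are used to prove related vanishing theorems by Qiu and Zhang \cite{QZ}. The analogue of $\langle P,R\rangle$ over a ring of integers is the class group pairing of Mazur and Tate \cite{MT}, which also appears in work of Buell \cite{Bu} and Soleng \cite{So} (see \cite{Gi}). Finally, we pass from torsion line bundles to ideal classes by the method of Mestre \cite{Me}, Gillibert and Levin \cite{GL} and Bilu and Gillibert \cite{BG}.

The article has two parts. In \S\ref{prel} we fix notation and recall the pairing, and in \S\ref{statements} we state our two geometric results. The first is a general construction of torsion line bundles and is proved in \S\ref{division}. The second provides a curve of genus seven to which that construction applies and is proved in \S\ref{seven}. In \S\ref{spec} we adapt the specialisation method to covers of an elliptic curve, and in \S\ref{classgroups} we deduce the results on class groups. An appendix collects what we need about the points of $y^2=x^3+1$.

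\bigskip
\centerline{\bf Part I: Geometry}

\section{Preliminaries}\label{prel}

\subsection{Conventions}\label{conv}
We fix a number field $k$ with algebraic closure $\kb$. All curves are smooth, projective and geometrically connected, and we specify them by affine equations. Picard groups are written additively. For a curve $Z$ over $k$ the map $\Pic(Z)\to\Pic(Z_\kb)$ is injective, so equalities of line bundles can be checked over $\kb$.

We use two facts about finite abelian groups. Firstly, such a group has a subgroup isomorphic to any given quotient. Secondly, the quotient of $(\Z/n)^r$ by a subgroup with $d\le r$ generators contains $(\Z/n)^{r-d}$.

\subsection{The pairing}
Let $E$ be an elliptic curve and let $L$ be the class of the origin in $\Pic(E)$. For morphisms $P$ and $R$ from a curve $Z$ to $E$ we set
\[ \langle P,R\rangle:=(P+R)^*L-P^*L-R^*L\in\Pic(Z).\]
We identify a point of $E$ with the corresponding constant morphism.

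\begin{lem}\label{pairing}\hfill
\begin{itemize}
\item[(i)] The pairing is additive in each variable.
\item[(ii)] If $f:Z'\to Z$ is a morphism of curves, then $f^*\langle P,R\rangle=\langle Pf,Rf\rangle$.
\item[(iii)] If $\alpha$ is an automorphism of the elliptic curve $E$, then $\langle \alpha P,\alpha R\rangle=\langle P,R\rangle$.
\item[(iv)] The map $T\mapsto\langle P,T\rangle$ is a homomorphism of abelian varieties from $E$ to the Jacobian of $Z$. It is non-zero if $P$ is not constant.
\end{itemize}
\end{lem}

\begin{proof}
Claim (i) is the theorem of the cube \cite[\S6, Cor.\ 2]{Mu}. Claim (ii) is clear, and claim (iii) holds because $\alpha^*L=L$. The map in claim (iv) is the composite of $P^*$ with the isomorphism $E\to\Pic^0(E)$ that sends $T$ to the class of the divisor $(-T)-(0)$. If $P$ is not constant, then $P_*P^*$ is multiplication by $\deg(P)$, and so this composite is non-zero.
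\end{proof}

\section{The main results of Part I}\label{statements}

We assume given the following data, all defined over $k$:
\begin{itemize}
\item an elliptic curve $B$ with origin $o$, and an isogeny $\varphi:B\to E$;
\item a curve $C$ and a morphism $\pi:C\to B$ of degree two that is ramified above $o$.
\end{itemize}
We write $\iota$ for the involution of $C$ over $B$ and $c_0\in C(k)$ for the point above $o$.

\begin{defn}\label{lambda}
We write $\Lambda_k$ for the group of $k$-morphisms $P:C\to E$ that satisfy
\[ P\iota=-P,\qquad P(c_0)=0,\qquad \langle P,\varphi\pi\rangle=0.\]
\end{defn}

If $J$ is the Jacobian of $C$, then $\Lambda_k$ embeds in $\Hom(J,E)$ and so is free of finite rank.

For each integer $m\ge1$ we let $C_m$ be the fibre product of $\pi:C\to B$ and $[m]:B\to B$. It has projections $f:C_m\to C$ and $\pi_m:C_m\to B$ with
\begin{equation}\label{square}\pi f=[m]\pi_m.\end{equation}
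Since $[m]$ is \'etale, whilst $\pi$ is ramified and of degree two, $C_m$ is smooth and geometrically connected. The map $\pi_m$ has degree two and is ramified above $o$. We again write $\iota$ for its involution, so that $f\iota=\iota f$.

\begin{thm}\label{torsion}
Set $r:=\rk\Lambda_k$. There is an integer $c\ge1$ such that, for every $n\ge1$, the group $\Pic(C_{cn})$ has a subgroup isomorphic to $(\Z/n)^r$ on which $\iota$ acts as $-1$.
\end{thm}

To make use of this we need data for which $r$ is large. We consider the curves
\begin{equation}\label{curves}
E:\ y^2=x^3+1,\qquad B:\ v^3-u^3=2,\qquad C:\ w^2=u^3+1=v^3-1,
\end{equation}
with $o:=(-1,1)$ and $\pi(u,v,w):=(u,v)$. The function $u^3+1$ on $B$ has nine simple zeros, one of which is $o$, and three triple poles. Hence $\pi$ is ramified above $o$ and $C$ has genus seven. The morphism
\[ \psi:B\to E,\qquad (u,v)\mapsto (uv,\,u^3+1)\]
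sends $o$ to the point $(-1,0)$ of order two, and so $\varphi:=2\psi$ is an isogeny.

\begin{thm}\label{example}
For these data one has $\rk\Lambda_k\ge4$ if $\sqrt3\in k$, and $\rk\Lambda_k\ge8$ if $\zeta_{12}\in k$.
\end{thm}

\begin{remark}
Taken together, the two theorems show that for every $n$ the fixed elliptic curve $B$ has a double cover, defined over $\Q$, whose Prym variety contains $(\Z/n)^4$ over $\Q(\sqrt3)$ and $(\Z/n)^8$ over $\Q(\zeta_{12})$. Since $C_m$ has genus $6m^2+1$, this cover has genus $O(n^2)$.
\end{remark}

\section{Torsion line bundles}\label{division}

In this section we prove Theorem \ref{torsion}.

\subsection{The definition}
We fix $m\ge 1$ and set $Q:=\varphi\pi_m$. By Lemma \ref{pairing}(i) there is a homomorphism
\[ \theta_m:\Lambda_k\to\Pic(C_m),\qquad P\mapsto\langle Pf,Q\rangle.\]

\begin{lem}\label{killed}
For each $P$ in $\Lambda_k$ one has $m\theta_m(P)=0$ and $\iota^*\theta_m(P)=-\theta_m(P)$.
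\end{lem}

\begin{proof}
From (\ref{square}) one has $mQ=\varphi\pi f$, and hence $m\theta_m(P)=f^*\langle P,\varphi\pi\rangle=0$. The second equality holds because $Pf\iota=-Pf$ and $Q\iota=Q$.
\end{proof}

\subsection{The kernel}
In this subsection we work over $\kb$. The cover $f$ is Galois with group $B[m]$. We write $\tau_T$ for the automorphism of $C_m$ that corresponds to a point $T$ of $B[m]$. It commutes with $\iota$ and satisfies $f\tau_T=f$ and $\pi_m\tau_T=\pi_m+T$.

\begin{lem}\label{invariant}
The involution $\iota$ acts trivially on the kernel of $f^*:\Pic(C_\kb)\to\Pic(C_{m,\kb})$.
\end{lem}

\begin{proof}
Let $M$ be a line bundle on $C_\kb$ such that $f^*M$ has a nowhere vanishing section $s$. Then $\tau_T^*s=\chi_M(T)s$ for a character $\chi_M:B[m]\to\kb^\times$ that is independent of $s$. The assignment $M\mapsto\chi_M$ is a homomorphism. It is injective, since $s$ descends to $C_\kb$ if $\chi_M$ is trivial. As $\iota$ commutes with each $\tau_T$, the section $\iota^*s$ shows that $\chi_{\iota^*M}=\chi_M$.
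\end{proof}

For $P$ in $\Lambda_k$ we define a homomorphism of abelian varieties
\[ h_P:B\to J,\qquad T\mapsto\langle P,\varphi(T)\rangle.\]
It does not depend on $m$. The group $H:=\Hom_\kb(B,J)$ is free of finite rank. Since $\Lambda_k$ contains no non-zero constant morphism, Lemma \ref{pairing}(i) and (iv) imply that $P\mapsto h_P$ is an injective homomorphism $h:\Lambda_k\to H$.

\begin{lem}\label{kernel}
If $\theta_m(P)=0$, then $2h_P\in mH$.
\end{lem}

\begin{proof}
For each $T$ in $B[m]$ one has
\[ \tau_T^*\theta_m(P)=\langle Pf,Q+\varphi(T)\rangle=\theta_m(P)+f^*h_P(T).\]
If $\theta_m(P)=0$, it follows that $f^*h_P(T)=0$, and so $\iota^*h_P(T)=h_P(T)$ by Lemma \ref{invariant}. On the other hand, the equality $P\iota=-P$ implies that $\iota^*h_P(T)=-h_P(T)$. Thus $2h_P$ vanishes on $B[m]$, and it therefore factors through $[m]$.
\end{proof}

\subsection{The proof of Theorem \ref{torsion}}
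Let $e$ be the exponent of the torsion subgroup of $H/h(\Lambda_k)$, and set $c:=2e$ and $m:=cn$.

Suppose that $\theta_m(P)=0$. By Lemma \ref{kernel} one has $h_P=enh'$ for some $h'$ in $H$. The image of $h'$ in $H/h(\Lambda_k)$ is then torsion, so $eh'$ belongs to $h(\Lambda_k)$. Since $h$ is injective, $P$ belongs to $n\Lambda_k$.

The image of $\theta_m$ therefore surjects onto $\Lambda_k/n\Lambda_k\cong(\Z/n)^r$. By Lemma \ref{killed} this image is finite and $\iota$ acts on it as $-1$. By \S\ref{conv} it has a subgroup isomorphic to $(\Z/n)^r$, as required. \qed

\section{A curve of genus seven}\label{seven}

In this section we prove Theorem \ref{example}. We use the curves (\ref{curves}) and work over $K:=\Q(\zeta_{12})=\Q(i,\omega)$, where $i^2=-1$ and $\omega$ is a primitive cube root of unity.

\subsection{Four morphisms}
The ring $\Z[\omega]$ acts on $E$, with $[\omega](x,y)=(\omega x,y)$. The invariant differential $\eta:=dx/y$ satisfies $[a]^*\eta=a\eta$ for all $a$ in $\Z[\omega]$.

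On $C$ one has $u^3v^3=w^4-1$ and $v^6-u^6=4w^2$. We set $R:=\psi\pi=(uv,w^2)$ and define non-constant morphisms $C\to E$ by
\begin{align*}
P_1&:=(u,\ w), & P_2&:=(-v,\ iw),\\
P_3&:=\Bigl(-\frac{v^2}{u^2},\ \frac{2iw}{u^3}\Bigr), & P_4&:=\Bigl(-\frac{u^2}{v^2},\ \frac{2w}{v^3}\Bigr).
\end{align*}
Since $\iota$ changes the sign of $w$ and fixes $u$ and $v$, one has $P_j\iota=-P_j$ for each $j$. We write $\mathcal M$ for the group of morphisms $\sum_j[a_j]P_j$ with all $a_j$ in $\Z[\omega]$.

The curve $C$ has commuting automorphisms of order three
\[ s_1(u,v,w):=(\omega u,v,w),\qquad s_2(u,v,w):=(u,\omega v,w).\]
If $X$ is any of the five morphisms above, then $Xs_1=[\omega^{e_1}]X$ and $Xs_2=[\omega^{e_2}]X$, where the exponents are as follows:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
X & R & P_1 & P_2 & P_3 & P_4\\ \hline
e_1 & 1 & 1 & 0 & 1 & 2\\
e_2 & 1 & 0 & 1 & 2 & 1
\end{array}
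\end{equation}

\begin{lem}\label{independent}
The morphisms $P_1,\dots,P_4$ are linearly independent over $\Z[\omega]$. In particular, $\mathcal M$ is free of rank eight over $\Z$.
\end{lem}

\begin{proof}
If $\sum_j[a_j]P_j=0$, then $\sum_ja_jP_j^*\eta=0$. The differentials $P_j^*\eta$ are non-zero, and (\ref{table}) shows that they are eigenvectors for four distinct characters of the group generated by $s_1$ and $s_2$. Hence each $a_j$ is zero.
\end{proof}

\subsection{Vanishing of the pairing}

\begin{lem}\label{vanish}
For each $P$ in $\mathcal M$ the class $\langle P,R\rangle$ has finite order.
\end{lem}

\begin{proof}
By additivity we may assume that $P=[a]P_j$. We set $M:=\langle P,R\rangle\in\Pic(C_K)$. Since $\iota^*M=-M$, the class $M$ has degree zero.

We put $s:=s_1$ if $j\in\{1,3\}$ and $s:=s_2$ if $j\in\{2,4\}$. By (\ref{table}) one has both $Ps=[\omega]P$ and $Rs=[\omega]R$. Lemma \ref{pairing}(ii) and (iii) therefore imply that $s^*M=M$.

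Let $q:C\to C'$ be the quotient by the group generated by $s$. Then
\[ 3M=(1+s^*+(s^*)^2)M=q^*q_*M.\]
The curve $C'$ is $w^2=v^3-1$ if $s=s_1$, and is $w^2=u^3+1$ if $s=s_2$. In both cases it is isomorphic to $E$ over $K$. Hence $q_*M$ lies in the group $\Pic^0(C'_K)\cong E(K)$, and this group is finite by Lemma \ref{points}(i).
\end{proof}

\subsection{The proof of Theorem \ref{example}}
For each $P$ in $\mathcal M$ one has $2P(c_0)=0$, because $\iota$ fixes $c_0$. Also $\varphi\pi=2R$. By Lemma \ref{vanish} there is therefore an integer $N\ge1$ such that every element of $N\mathcal M$ satisfies the three conditions of Definition \ref{lambda}. If $k$ contains $K$, then Lemma \ref{independent} gives $\rk\Lambda_k\ge8$.

The non-trivial automorphism of $K/\Q(\sqrt3)$ sends $i$ to $-i$ and $\omega$ to $\omega^2$. It thus changes the sign of each of $P_2$, $P_3$ and $[\omega-\omega^2]$, and it fixes $P_1$ and $P_4$. The four independent morphisms
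\[ P_1,\qquad [\omega-\omega^2]P_2,\qquad [\omega-\omega^2]P_3,\qquad P_4\]
are therefore defined over $\Q(\sqrt3)$. If $k$ contains $\sqrt3$, then their multiples by $N$ lie in $\Lambda_k$, and so $\rk\Lambda_k\ge4$. \qed

\bigskip
\centerline{\bf Part II: Arithmetic}

\section{Specialisation}\label{spec}

For a quadratic extension $F/k$ we write $\sigma$ for its non-trivial automorphism and set
\[ \delta(F):=\rk\cO_F^\times-\rk\cO_k^\times.\]
The next result is the analogue of \cite[Th.\ 1.3]{BG} for double covers of an elliptic curve. The argument is close to that of loc.\ cit., but Hilbert's irreducibility theorem is replaced by the theorem of Faltings \cite{Fa} that a curve of genus at least two has finitely many points over any number field.

\begin{prop}\label{special}
Let $B$ be an elliptic curve over $k$. Let $X\to B$ be a morphism of curves over $k$ of degree two that is ramified above the origin, and let $\iota$ be its involution. Let $n$ be odd, and assume that $\Pic(X)$ has a subgroup isomorphic to $(\Z/n)^r$ on which $\iota$ acts as $-1$. For $b$ in $B(k)$ write $F_b$ for the field of definition over $k$ of a point of $X$ above $b$.
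\begin{itemize}
\item[(i)] A given field is equal to $F_b$ for only finitely many $b$. In particular, $[F_b:k]=2$ for all but finitely many $b$.
\item[(ii)] There is a subgroup $U$ of finite index in $B(k)$ such that, for all but finitely many $b$ in $U$ with $\delta(F_b)\le r$, the group $\Cl(F_b)^-$ contains $(\Z/n)^{r-\delta(F_b)}$.
\end{itemize}
\end{prop}

A ramified cover of $B$ has genus at least two, so claim (i) follows from Faltings' theorem. In the rest of this section we prove claim (ii).

\subsection{Kummer elements}
Let $x_0\in X(k)$ be the point above the origin. We choose divisors $D_1,\dots,D_r$ on $X$ whose classes are a basis of the given subgroup, and functions $\phi_j\in k(X)^\times$ with $\dv(\phi_j)=nD_j$. The divisor $\Delta_j:=D_j-\iota^*D_j$ is linearly equivalent to $2D_j$. Since $n$ is odd, the classes of $\Delta_1,\dots,\Delta_r$ are again a basis.

As $\iota$ fixes $x_0$, the function $\phi_j/\iota^*\phi_j$ takes the value $\pm1$ there. After multiplying it by this sign we obtain a function $g_j$ with
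\begin{equation}\label{functions}
\dv(g_j)=n\Delta_j,\qquad g_j\cdot\iota^*g_j=1,\qquad g_j(x_0)=1.
\end{equation}
For $a=(a_j)$ in $\Z^r$ we set $g_a:=\prod_jg_j^{a_j}$.

In what follows $x$ is a point above $b$ and $F:=F_b$. Only finitely many quadratic extensions of $k$ contain a root of unity that is not in $k$. By claim (i) we may therefore discard finitely many $b$ and assume that
\begin{itemize}
\item $[F:k]=2$, so that $\sigma(x)=\iota(x)$;
\item every root of unity in $F$ belongs to $k$;
\item $x$ is not a zero or a pole of any $g_j$.
\end{itemize}
Then (\ref{functions}) implies that
\begin{equation}\label{normone}\sigma(g_a(x))=g_a(x)^{-1}.\end{equation}

\begin{lem}\label{unram}
There is a subgroup $U$ of finite index in $B(k)$ such that, if $b$ belongs to $U$, then each $g_j(x)\cO_F$ is the $n$-th power of a fractional ideal.
\end{lem}

\begin{proof}
We choose a finite set $S$ of primes of $k$ such that $X$ has a smooth projective model over $\cO_{k,S}$ on which the divisor of each $g_j$ is $n$ times the closure of $\Delta_j$. The point $x$ extends to a point of this model over the $S$-integers of $F$. The valuation of $g_j(x)$ is therefore divisible by $n$ at each prime of $F$ that does not lie above $S$.

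Now fix $\mathfrak p$ in $S$ and extend its absolute value to an algebraic closure of $k_\mathfrak p$. By the binomial series there is a real number $\varepsilon$ with $0<\varepsilon<1$ such that every $z$ with $|z-1|<\varepsilon$ is an $n$-th power in $k_\mathfrak p(z)$. By (\ref{functions}) the function
\[ (g_j-1)^2/g_j=g_j+\iota^*g_j-2\]
belongs to $k(B)$ and vanishes at the origin. Since $B(k_\mathfrak p)$ is profinite, it has an open subgroup $U_\mathfrak p$ on which all of these functions have absolute value less than $\varepsilon^2$.

If $b$ lies in $U_\mathfrak p$, then $|g_j(x)-1|<\varepsilon$ at each prime of $F$ above $\mathfrak p$. Thus $g_j(x)$ is an $n$-th power in the completion at each such prime. We take $U$ to be the group of points of $B(k)$ that lie in $U_\mathfrak p$ for every $\mathfrak p$ in $S$.
\end{proof}

\subsection{Independence}

\begin{lem}\label{inject}
For all but finitely many $b$ the homomorphism
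\[ \kappa:(\Z/n)^r\to F^\times/F^{\times n},\qquad a\mapsto g_a(x)\]
is injective.
\end{lem}

\begin{proof}
Suppose that the kernel has an element of prime order $\ell$. Then $g_a(x)^{n/\ell}$ is an $n$-th power in $F$ for some non-zero $a$ in $\{0,\dots,\ell-1\}^r$. There are finitely many pairs $(\ell,a)$, so it suffices to show that each of them occurs for only finitely many $b$.

We fix such a pair and let $X'$ be the cover of $X$ defined by $z^\ell=g_a^2$. The divisor $2(n/\ell)\sum_ja_j\Delta_j$ is not principal, even over $\kb$, so $g_a^2$ is not an $\ell$-th power in $\kb(X)$. Hence $X'$ is geometrically connected. It is \'etale over $X$ because $\ell$ divides $n$.

By (\ref{functions}) the curve $X'$ has an involution $\iota'$ that lifts $\iota$ and sends $z$ to $z^{-1}$. We set $Y:=X'/\iota'$. The points of $X'$ above $x_0$ are given by $z^\ell=1$, and $X'\to B$ has ramification index two at each of them. As $\ell$ is odd, $\iota'$ does not fix those with $z\ne1$. The map $Y\to B$ is therefore ramified, and so $Y$ has genus at least two.

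If the pair $(\ell,a)$ occurs for $b$, then $g_a(x)=\zeta\beta^\ell$ with $\beta$ in $F^\times$ and $\zeta$ a root of unity in $F$. Since $\zeta$ belongs to $k$, the equality (\ref{normone}) gives
\[ g_a(x)^2=(\beta/\sigma(\beta))^\ell.\]
Thus $x':=(x,\beta/\sigma(\beta))$ is a point of $X'(F)$ with $\sigma(x')=\iota'(x')$. Its image in $Y$ is a $k$-rational point above $b$. The lemma now follows from the finiteness of $Y(k)$.
\end{proof}

\subsection{The proof of Proposition \ref{special}(ii)}
We take $U$ as in Lemma \ref{unram} and a point $b$ of $U$ for which $\kappa$ is injective. We write $g_a(x)\cO_F=\mathfrak a_a^n$. By (\ref{normone}) one has $\sigma(\mathfrak a_a)=\mathfrak a_a^{-1}$, and so $a\mapsto[\mathfrak a_a]$ is a homomorphism
\[ (\Z/n)^r\to\Cl(F)^-.\]
The map $\kappa$ embeds the kernel of this homomorphism in the subgroup of $\cO_F^\times/\cO_F^{\times n}$ on which $\sigma$ acts by inversion. Since $n$ is odd and $\sigma$ fixes all roots of unity in $F$, the latter subgroup is isomorphic to $(\Z/n)^{\delta(F)}$. The kernel is therefore generated by $\delta(F)$ elements, and by \S\ref{conv} the image contains $(\Z/n)^{r-\delta(F)}$. \qed

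\section{Class groups}\label{classgroups}

In this section $E$, $B$ and $C$ are the curves (\ref{curves}). Since $B$ and $E$ are isogenous over $\Q$, they have the same rank over every number field.

\subsection{CM extensions}

\begin{thm}\label{cm}
Let $k$ be a totally real number field. Assume that $k$ contains $\sqrt3$ and a cubic field over which $y^2=x^3+1$ has infinitely many points. Then for every odd $n\ge1$ there are infinitely many CM quadratic extensions $F/k$ for which $\Cl(F)^-$ contains $(\Z/n)^4$.
\end{thm}

\begin{remark}
By Lemma \ref{points}(iii) the hypotheses hold for $k=\Q(\sqrt3,\vartheta)$, where $\vartheta$ is a root of $x^3-a^2x^2+1$ and $a\ge2$ is any integer. These fields have degree six. For $a=2$ the cubic field has discriminant $229$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{cm}]
By Theorems \ref{torsion} and \ref{example} there is an integer $m\ge1$ such that Proposition \ref{special} applies to $\pi_m:C_m\to B$ over $k$ with $r=4$. We let $U$ be the subgroup of $B(k)$ that it provides.

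We write $t$ for the function $u^3+1$ on $B$. The curve $C_m$ is obtained from $B$ by adjoining a square root of $t\circ[m]$. For each point $b$ of infinite order in $B(k)$ we therefore have
\[ F_b=k\bigl(\sqrt{t(mb)}\bigr),\]
provided that $mb$ is not a zero or a pole of $t$.

Let $k_1$ be the given cubic field. Since $U$ has finite index in $B(k)$, the group $U\cap B(k_1)$ contains a point $b_1$ of infinite order. We apply Lemma \ref{signs} below to $mb_1$. It shows that $t(jmb_1)$ is totally negative for infinitely many integers $j$. For each of them $F_{jb_1}$ is a CM quadratic extension of $k$, and so $\delta(F_{jb_1})=0$. The theorem now follows from the two claims of Proposition \ref{special}.
\end{proof}

\begin{lem}\label{signs}
Let $k_1$ be a totally real cubic field and let $b$ be a point of infinite order in $B(k_1)$. Then $t(jb)$ is a totally negative element of $k_1$ for infinitely many integers $j$.
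\end{lem}

\begin{proof}
The real locus of $B$ consists of the graph of $u\mapsto(u^3+2)^{1/3}$ and one point at infinity. It is connected, so $B(\R)\cong\R/\Z$.

The non-trivial involution $(u,v)\mapsto(-v,-u)$ of $B$ fixes $o$ and is therefore equal to $[-1]$. It sends $t$ to $1-v^3=-t$. The only real zero of $t$ is $o$ and its only real pole is the point at infinity, and $[-1]$ fixes both. The values of $t$ at the two real points of order three are thus finite, non-zero and of opposite sign. We let $\epsilon$ be the one with $t(\epsilon)<0$.

The group $B(\Q)$ is finite by Lemma \ref{points}(i). After replacing $b$ by a non-zero multiple we may therefore assume that its three conjugates $b^{(1)},b^{(2)},b^{(3)}$ in $B(\R)$ have sum zero. The point $\mathbf b:=(b^{(1)},b^{(2)},b^{(3)})$ then lies in the two-dimensional torus
\[ \mathbb T:=\{(z_1,z_2,z_3)\in B(\R)^3:\ z_1+z_2+z_3=0\}.\]

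We claim that the multiples of $\mathbf b$ are dense in $\mathbb T$. By Kronecker's theorem it is enough to show that the group
\[ A:=\{(a_1,a_2,a_3)\in\Z^3:\ a_1b^{(1)}+a_2b^{(2)}+a_3b^{(3)}=0\}\]
is equal to $\Z(1,1,1)$. The Galois group of the normal closure of $k_1$ contains a $3$-cycle, so $A$ is stable under cyclic permutation of the coordinates. The representation $\Q^3/\Q(1,1,1)$ of the group of order three is irreducible over $\Q$. If $A$ were larger than $\Z(1,1,1)$, then it would have rank three and $b$ would have finite order. This proves the claim.

The set of points of $\mathbb T$ at which all three values $t(z_1),t(z_2),t(z_3)$ are finite and negative is open, and it contains $(\epsilon,\epsilon,\epsilon)$. It therefore contains $j\mathbf b$ for infinitely many $j$.
\end{proof}

\subsection{Totally complex base fields}
If $k$ contains $\zeta_{12}$, then there are twice as many torsion classes, but units must now be taken into account.

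\begin{thm}\label{cyclo}
Let $k$ be a quadratic extension of $\Q(\zeta_{12})$ over which $y^2=x^3+1$ has infinitely many points; for example, one can take $k=\Q(\zeta_{24})$. Then for every odd $n\ge1$ there are infinitely many quadratic extensions $F/k$ for which $\Cl(F)^-$ contains $(\Z/n)^4$.
\end{thm}

\begin{proof}
By Theorems \ref{torsion} and \ref{example}, Proposition \ref{special} applies to some $C_m$ with $r=8$. The group $U$ is infinite because $B(k)$ is. Since $k$ is totally complex of degree eight, every quadratic extension $F$ of $k$ has $\delta(F)=7-3=4$. The general statement follows. The field $\Q(\zeta_{24})$ contains $\sqrt2$ and so satisfies the hypothesis by Lemma \ref{points}(ii).
\end{proof}

\begin{remark}
Our argument cannot be applied to $\Q$ or to a quadratic field. We need $\sqrt3$ in order to define four independent morphisms, and we need a further extension because $B$ has rank zero over $\Q(\zeta_{12})$. The latter fact is also what proves Lemma \ref{vanish}. We do not know whether, for every odd $n$, there is a quadratic extension of $\Q$ whose class group contains $(\Z/n)^4$.
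\end{remark}

\appendix

\section{Points of $y^2=x^3+1$}

\begin{lem}\label{points}
Let $E$ be the elliptic curve $y^2=x^3+1$.
\begin{itemize}
\item[(i)] The group $E(\Q(\zeta_{12}))$ is finite.
\item[(ii)] The group $E(\Q(\sqrt2))$ is infinite.
\item[(iii)] Let $a\ge2$ be an integer and let $\vartheta$ be a root of $x^3-a^2x^2+1$. Then $\Q(\vartheta)$ is a totally real cubic field and $E(\Q(\vartheta))$ is infinite.
\end{itemize}
\end{lem}

\begin{proof}
The rank in claim (i) is the sum of the ranks over $\Q$ of the twists $y^2=x^3+d^3$ for $d\in\{\pm1,\pm3\}$. The twists by $d$ and by $-3d$ are isogenous over $\Q$. It therefore suffices to recall that $y^2=x^3+1$ and $y^2=x^3-1$ have rank zero. They are the curves 36A1 and 144A1 of \cite{Cre}.

The twist $y^2=x^3+8$ has the rational point $(1,3)$, whose double has $x$-coordinate $-7/4$. This point has infinite order by the Nagell--Lutz theorem, and claim (ii) follows.

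The polynomial in claim (iii) has no rational root, and its discriminant $4a^6-27$ is positive. It thus defines a totally real cubic field. The discriminant lies strictly between $(2a^3-1)^2$ and $(2a^3)^2$, so it is not a square in $\Q$, and being positive it is not a square in $\Q(\omega)$ either. Hence the cubic extension $\Q(\omega,\vartheta)/\Q(\omega)$ is not Galois. On the other hand, $E$ has complex multiplication by $\Z[\omega]$, and so its torsion points are defined over an abelian extension of $\Q(\omega)$ \cite[Ch.\ II, Th.\ 2.3]{Si}. The point $(\vartheta,a\vartheta)$ of $E$ therefore has infinite order.
\end{proof}

\end{document}
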